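\documentclass[prd,twocolumn,amsmath,amssymb]{revtex4}

\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\Gram}{\operatorname{Gram}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\YM}{\mathrm{YM}}
\newcommand{\ft}{\mathfrak{t}}

\begin{document}

\title{The massless limit of decontracted double BRST on the lattice}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We determine when the massless limit of the lattice Curci-Ferrari model
reproduces $SU(N)$ lattice gauge theory. The mass $m$ regulates
Neuberger's $0/0$, and it has been proposed to recover observables by
l'Hospital's rule. For $m\to0$ with gauge parameter $\xi\to\infty$ we
prove that this is correct if and only if $m^2(\xi m^2)^{1-K}\to0$. Here
$K=(N-1)n$ for even $N$ on $n$ sites, and $K=(N-1)n+1$ for odd $N<n/3$.
In particular, the limit at any fixed ghost mass is exact. Its
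gauge-fixing partition function is an explicit non-zero constant times a
mapping degree, independent of orbit and ghost mass. For heavy ghosts we
control this limit uniformly in the volume, at every gauge coupling. At
fixed $\xi>0$, outside a discrete set of values, the Neuberger zero has
order one or two in $m^2$ whatever the volume, and l'Hospital's rule gives
wrong expectation values. The orbit-independent tuning of $m$ with $\xi$,
previously found at second order, is shown to fail at fourth order.
\end{abstract}

\maketitle

\section{Introduction}

Covariant quantization of a gauge theory relies on
Becchi-Rouet-Stora-Tyutin (BRST) symmetry to separate physical from
unphysical states. Beyond perturbation theory the construction meets the
Gribov copies \cite{Gribov}, which it counts with the sign of the
Faddeev-Popov determinant. On a finite lattice this count can be done
exactly. It gives the Euler characteristic of the lattice gauge group,
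which is zero \cite{BaulieuSchaden,Schaden}. Every gauge-invariant
expectation value then takes the form $0/0$, as Neuberger found
\cite{Neuberger}.

The Curci-Ferrari model \cite{CF} has a mass parameter $m$ that lifts this
cancellation. It keeps a BRST and an anti-BRST symmetry, but they are not
nilpotent and unitarity is lost \cite{Ojima,deBoer}. The mass must
therefore be removed in the end. Kalloniatis, von Smekal and Williams
\cite{KSW} proposed to define observables by the limit $m\to0$ of the
regulated ratio. They showed that this works in an Abelian one-link model.
They also noted that the gauge-fixing partition function need not be
constant from orbit to orbit for $m\neq0$, and left open whether the limit
is correct in the full theory.

The $SU(N)$ model was constructed by von Smekal, Ghiotti and Williams
\cite{SGW}. They computed its partition function at infinite gauge
parameter $\xi$ for $N=2$ and $3$. They then showed, to second order in
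$1/\sqrt\xi$, that the $\xi$ dependence can be absorbed into an
orbit-independent mass function, and argued that this persists to all
orders. The coefficient of the leading power of the mass would then be a
constant that can be inserted into the lattice measure, and they asked for
its topological meaning. Later work has restated the proposal
\cite{Stereo,HMS,SB} or has avoided the issue by dividing out the
partition function on each orbit \cite{ST,STT}. To our knowledge the
massless limit itself has not been evaluated.

In this paper we evaluate it without truncation. The outcome is governed
by the squared ghost mass $\xi m^2$. We set up the model and its Ward
identity in Sec.~\ref{model}, and find the order and coefficient of the
zero at $\xi=\infty$ for all $N$ in Sec.~\ref{order}. In Sec.~\ref{limit}
we prove that the massless limit at fixed ghost mass is exactly orbit
independent, and we identify the topological invariant behind it. The
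orbit dependence away from this limit is computed in Sec.~\ref{orbit},
which disproves the all-order statement of Ref.~\cite{SGW}. It leads in
Sec.~\ref{rule} to our main result, the necessary and sufficient condition
(\ref{criterion}) for l'Hospital's rule. Bounds uniform in the volume
follow in Sec.~\ref{volume}. We summarize in Sec.~\ref{summary} and
conclude in Sec.~\ref{outlook}. Two explicit calculations are given in the
appendices.

\section{Massive double BRST and its Ward identity}
\label{model}

We use a periodic hypercubic lattice in $D\ge2$ dimensions with $n$ sites.
All side lengths are even and at least four. The dimension, rank and
number of positive roots of $SU(N)$ are
\begin{equation}
d=N^2-1,\quad r=N-1,\quad p=(d-r)/2 .
\end{equation}
The generators obey $[X^a,X^b]=f^{abc}X^c$ and
$\tr X^aX^b=-\delta^{ab}/2$, and $(u\times v)^a=f^{abc}u^bv^c$. With
$U^g_{ij}=g_i^\dagger U_{ij}g_j$ the gauge-fixing potential is a sum over
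links $e=\langle ij\rangle$,
\begin{equation}
V=\sum_e V_e,\qquad V_e=-\tr U^g_{ij}-\tr U^g_{ji}.
\end{equation}
Let $\nabla^a_i$ be the derivative along $g_i\to g_i\exp(tX^a)$, and let
$(Hf)^{ab}_{ij}=\frac12\{\nabla^a_i,\nabla^b_j\}f$ be the Hessian of a
smooth function $f$ of the $g_i$. The gauge condition and the
Faddeev-Popov operator are $F=-\nabla V$ and $M=HV$.

We work with the rescaled fields of Sec.~V of Ref.~\cite{SGW} and write
$\eta=i\bar c$ for the anti-ghost. The parameters are
\begin{equation}
x=\frac1{\sqrt\xi},\quad \mu=m^2\sqrt\xi,\quad
\kappa=\frac x\mu=\frac1{\xi m^2},
\end{equation}
so that $m^2=x\mu$. Our $\mu$ is called $\widehat m^2$ there. The massive
action is $S=S_0-xL[V]$, where
\begin{align}
S_0&=\sum_i\Big(\tfrac12 b_i^2-\mu\,\eta_i\!\cdot\!c_i-Q_i\Big),\nonumber\\
Q_i&=\tfrac18(\eta_i\times c_i)^2,\label{action}\\
L[f]&=-i\,b\cdot\nabla f+\eta\cdot(Hf)c-\mu f .\nonumber
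\end{align}
Haar measures and the Gaussian $b$ integrals are normalized to one, and
$\int d[\eta,c]\,e^{\eta\cdot Ac}=\det A$. The gauge-fixing weight and
partition function are
\begin{align}
W(U^g)&=\int d[b,\eta,c]\,e^{-S},\nonumber\\
Z(x,\mu;U)&=\int dg\,W(U^g).
\end{align}
At $x=0$ the sites decouple and $Z=I(\mu)^n$, where $I$ is the one-site
ghost integral. We write $\langle\cdots\rangle_0$ for the normalized
integral over $g,b,\eta,c$ with weight $e^{-S_0}$.

Let $\langle\cdots\rangle_\YM$ denote the unfixed theory with Wilson
action $S_\YM$, at any finite value of $\beta$. The gauge-fixed
expectation value is
$\langle O\rangle=\langle OW\rangle_\YM/\langle W\rangle_\YM$. For
gauge-invariant $O$ this is
\begin{equation}
\langle O\rangle=\frac{\langle O\,Z\rangle_\YM}{\langle Z\rangle_\YM},
\label{ratio}
\end{equation}
and the question is whether it tends to $\langle O\rangle_\YM$.

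The BRST transformations \cite{TM,SGW} read
\begin{gather}
sg=gc,\quad sc=-\tfrac12c\times c,\quad
s\eta=ib-\tfrac12\eta\times c,\nonumber\\
sb=i\mu c-\tfrac12c\times b+\tfrac i8(c\times c)\times\eta .
\end{gather}
The Jacobi identity gives $s^2g=0$, $s^2\eta=-\mu c$ and $sS_0=0$. From
$[\nabla^a_i,\nabla^b_i]=f^{abc}\nabla^c_i$ one finds
\begin{equation}
L[f]=-s(\eta\cdot\nabla f)-\mu f ,
\end{equation}
and hence $sL[f]=0$ for every $f$. The measure is invariant as well, by
Haar invariance and $f^{aab}=0$. The integral of a BRST variation thus
vanishes, even though $s^2\neq0$. For any two smooth potentials $v$ and
$f$,
\begin{equation}
\big\langle L[f]\,e^{L[v]}\big\rangle_0
=-\mu\,\big\langle f\,e^{L[v]}\big\rangle_0 .
\label{ward}
\end{equation}
This is the Ward identity of Ref.~\cite{KSW}. We set $f=V$, $v=x'V$ and
integrate over $x'$ to get
\begin{equation}
Z(x,\mu;U)=I(\mu)^n-\mu\int_0^x\!dx'\!\int dg\;V\,W\big|_{x'} .
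\label{wardint}
\end{equation}
The explicit factor $\mu$ does not make the second term negligible,
because the first term vanishes at $\mu=0$ too. We need to compare the
orders of the two zeros.

\section{The order of the Neuberger zero}
\label{order}

Let $\phi^a_i$ be independent standard Gaussian variables, with average
$\EE_\phi$. Then
$e^{Q_i}=\EE_\phi\exp(\frac12\eta_i\cdot\ad\phi_i\,c_i)$, and integrating
out $b$ and the ghosts gives
\begin{equation}
W=e^{-x^2F^2/2-x\mu V}\,
\EE_\phi\det\big(\mu+xM+\tfrac12\ad\phi\big).
\label{HS}
\end{equation}
Both $W$ and $Z$ are therefore entire functions of $(x,\mu)$, with Taylor
series that converge uniformly in $U$. Since $n$ is even, the substitution
$\phi\to-\phi$ shows that these series contain only terms of even total
degree.

For almost every $\phi_i$ the kernel of the antisymmetric matrix
$\ad\phi_i$ is a Cartan subalgebra $\ft_i$, of dimension $r$. The other
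eigenvalues form $p$ pairs $\pm i\theta_l$. At $x=0$ we thus have
\begin{equation}
I(\mu)=\mu^r\,\EE_\phi\prod_{l=1}^p
\Big(\mu^2+\frac{\theta_l^2}4\Big)
=a_N\mu^r+\dots+\mu^d ,
\label{I}
\end{equation}
with non-negative coefficients. In our normalization the $\theta_l$ are
the differences $(y_a-y_b)/\sqrt2$, $a<b$, of the eigenvalues of a
Hermitian matrix with weight $\exp(-\sum_a y_a^2/2)$. Mehta's integral
\cite{Mehta} states that the average of $\prod_{a<b}|y_a-y_b|^{2k}$ over
$N$ independent standard Gaussians is $\prod_{j=1}^N[(jk)!/k!]$. The
coefficient $a_N$ is $8^{-p}$ times the ratio of its values at $k=2$ and
$k=1$,
\begin{equation}
a_N=2^{-N(N-1)}\prod_{j=1}^N(2j-1)!!\;.
\label{aN}
\end{equation}
The values $a_2=3/4$ and $a_3=45/64$ agree with Ref.~\cite{SGW}. The
leading power was taken there to be one for even $N$ and two for odd $N$.
It is in fact the rank, which is different for $N\ge4$.

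The same kernel controls $W$ at $x\neq0$. Let $\ft=\bigoplus_i\ft_i$, and
let $M_\ft$ be the restriction of the quadratic form $M$ to this space of
dimension $rn$. In a basis adapted to $\ft$, the part of the determinant
in (\ref{HS}) of lowest total degree in $(x,\mu)$ is
$\det(\mu+xM_\ft)$ times the product of all the $\theta_l^2/4$. By the
adjoint invariance of the Gaussian, each $\ft_i$ is uniformly distributed
and independent of the eigenvalues. Therefore
\begin{align}
W&=a_N^n\,\mu^{rn}\,w_\kappa
+(\mbox{total degree}\ge rn+2),\label{lowest}\\
w_\kappa&=\EE_\ft\det(1+\kappa M_\ft).\label{w}
\end{align}

We also need a bound that holds for all $\mu>0$. Expanding the determinant
in powers of $\ad\phi$, whose rank is $2pn$, we can write its average as
\[
\sum_{j=0}^{pn}\mu^{dn-2j}\,R_j(1+\kappa M),
\]
where the $R_j$ are polynomials of degree at most $dn$ in the matrix
entries. By (\ref{I}) we have $I\ge\max(a_N\mu^r,\mu^d)$, so each of these
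powers of $\mu$ is at most a constant times $I^n$. Hence $|W|/I^n$ is at
most a constant times $(1+\kappa)^{dn}$ for $m^2\le1$. Inserting this in
(\ref{wardint}) gives
\begin{equation}
\big|Z/I^n-1\big|\le C\,m^2(1+\kappa)^{dn},\qquad m^2\le1,
\label{bound}
\end{equation}
where $C$ depends only on $N$ and the lattice.

\section{The massless limit at fixed ghost mass}
\label{limit}

Now let $m\to0$ with $\xi m^2=1/\kappa$ fixed, so that $x=\kappa\mu$ and
$\mu\to0$. From (\ref{I}) and (\ref{bound}),
\begin{equation}
\lim_{\mu\to0}\;\mu^{-(N-1)n}\,Z(\kappa\mu,\mu;U)=a_N^n
\label{const}
\end{equation}
for every $\kappa$, uniformly in $U$. This is a non-zero constant of the
kind sought in Ref.~\cite{SGW}. It is independent of the orbit and of the
remaining gauge parameter $\kappa$. Moreover $W/I^n\to w_\kappa$
uniformly, so that
\begin{equation}
\langle O\rangle\to\langle O\,w_\kappa\rangle_\YM,\qquad
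\int dg\;w_\kappa(U^g)=1 ,
\label{unity}
\end{equation}
for all continuous functions $O$ of the links. Gauge-invariant observables
tend to their Wilson values, with an error of order $m^2$.

The unity in (\ref{unity}) is a topological invariant. Fix $\ft$, and
decompose the gauge orbit into the cosets $gT$ of the maximal torus
$T=\exp\ft$ of the lattice gauge group. On each coset $M_\ft$ is the
ordinary Hessian of the periodic function $v(\alpha)=V[ge^\alpha]$,
$\alpha\in\ft$. Thus $\det(1+\kappa M_\ft)$ is the Jacobian of the map
\begin{equation}
T\to T,\qquad \alpha\mapsto\alpha+\kappa\,\mathrm{grad}\,v(\alpha).
\label{degree}
\end{equation}
Its normalized integral over $T$ is the degree of this map. The degree is
one, because the map is homotopic to the identity. The constant in
(\ref{const}) is therefore a mapping degree, multiplied by one factor
$a_N$ per site from the directions transverse to the torus.

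The limit is again a local ghost model. We have
$Q_i^j\propto\EE_\phi(\eta_i\cdot\ad\phi_i\,c_i)^{2j}$, which vanishes for
$j>p$. The lowest power of $\mu$ comes from $j=p$ at every site, and so
\begin{equation}
a_N^n\,w_\kappa=\int d[\eta,c]\,\prod_i\frac{Q_i^p}{p!}\;
e^{\eta\cdot c+\kappa\,\eta\cdot Mc}.
\label{local}
\end{equation}
The monomial $(\eta_i\cdot\ad\phi_i\,c_i)^{2p}$ contains every ghost and
anti-ghost component orthogonal to $\ft_i$. In any further factor only the
components along $\ft_i$ survive, and $\ft_i$ is Abelian. Hence $Q_i^p$
annihilates $c_i\times c_i$, $\eta_i\times c_i$ and $\eta_i\times\eta_i$.
The squares and the anticommutator of $s_0=c\cdot\nabla$ and
$\bar s_0=\eta\cdot\nabla$ are proportional to these brackets. Under the
measure in (\ref{local}) we therefore have a nilpotent double BRST
algebra,
\begin{equation}
s_0^2=\bar s_0^2=\{s_0,\bar s_0\}=0,\quad
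\eta\cdot Mc=\bar s_0s_0V .
\end{equation}
Neuberger's deformation argument applies and yields independence of
$\kappa$. It does not yield a zero, because the invariant term
$\eta\cdot c$ saturates the remaining Grassmann integrals at $\kappa=0$.

The weight $w_\kappa$ does break local gauge invariance. Using
$\EE_\ft\tr M_\ft=(r/d)\tr M=-(r/N)V$ and
$\int dg\,V^2=2Dn(1+\delta_{N2})$, we find on every orbit
\begin{equation}
\int dg\,V\,w_\kappa=-2Dn\,\frac rN\,(1+\delta_{N2})\,\kappa
+O(\kappa^2).
\end{equation}
The link variables thus acquire an expectation value.

\section{Orbit dependence}
\label{orbit}

We first return to the expansion in $x$ at fixed $\mu>0$ used in
Ref.~\cite{SGW}. Each term of $Z/I^n=\langle e^{xL[V]}\rangle_0$ involves
a set of links. If this set contains no closed loop, its link variables
can be absorbed into the $g_i$, and the term is independent of $U$. This
accounts for all terms up to third order. At fourth order the loops $C$ of
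four links appear. These are the plaquettes, together with the Polyakov
lines along any side of length four. Their contribution is computed in
Appendix~\ref{loops}, with the result
\begin{equation}
\ln Z=\ell(x,\mu)+x^4B(\mu)\sum_C\mathrm{Re}\tr U_C+O(x^5),
\label{plaq}
\end{equation}
where $\ell$ does not depend on $U$ and
\begin{equation}
B=\frac{2+14\,\delta_{N2}}{N^3}\big[(\tau+\mu)^4-\tau^4\big],
\quad \tau=\frac{I'(\mu)}{2NI(\mu)} .
\label{B}
\end{equation}
Since $\tau>0$, we have $B>0$. The sum over $C$ is positive at $U=1$ and
has Haar average zero, so it is not constant. Consequently, for any
orbit-independent mass function with $\mu(x)\to\mu_0>0$, the partition
function $Z(x,\mu(x);U)$ depends on the orbit for all small $x\neq0$.
The tuning of Ref.~\cite{SGW} cannot be continued to fourth order.

Nor does the obstruction disappear with the mass, since
$B\propto1/\mu^2$ for $\mu\to0$. To see what happens in this limit we
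order the series by total degree instead. Equations (\ref{wardint}) and
(\ref{lowest}) give
\begin{align}
Z={}&I^n+a_N^n\sum_{k=1}^{rn+1}P_k(U)\,x^k\mu^{rn+2-k}\nonumber\\
&+(\mbox{total degree}\ge rn+4),\label{next}\\
P_k={}&-\frac1k\,\EE_\ft\int dg\;V\,e_{k-1}(M_\ft),
\end{align}
where $e_j$ is the $j$th elementary symmetric function of the eigenvalues.

These coefficients have a positivity property. We generate the pairs
$(g_i,\ft_i)$ from independent Haar matrices $h_i$ and $\tilde h_i$ as
$g_i=h_i\tilde h_i^\dagger$ and
$\ft_i=\tilde h_i\ft_0\tilde h_i^\dagger$. Here $\ft_0$ consists of the
traceless matrices $\alpha=i\,\mathrm{diag}(\alpha^1,\dots,\alpha^N)$.
Then $M_\ft$ is the Hessian of $V[he^\alpha\tilde h^\dagger]$ at
$\alpha=0$. Call $\sigma=(i,a;j,b)$ a strand if $i,j$ are neighbors and
$a,b\in\{1,\dots,N\}$, and define
\begin{equation}
A_\sigma(h,U)=(h_i^\dagger U_{ij}h_j)_{ab},\quad
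q_\sigma(\alpha)=\alpha_j^b-\alpha_i^a .
\end{equation}
Writing out the traces in $V$ gives
\begin{equation}
V[he^\alpha\tilde h^\dagger]=-\sum_\sigma A_\sigma(h,U)\,
\overline{A_\sigma(\tilde h,1)}\;e^{iq_\sigma(\alpha)} .
\end{equation}
Thus $M_\ft$ is a sum of the rank-one forms $q_\sigma\otimes q_\sigma$,
with coefficients $A_\sigma(h,U)\overline{A_\sigma(\tilde h,1)}$. The
Cauchy-Binet formula expresses $e_{k-1}(M_\ft)$ through the Gram
determinants of the $q_\sigma$. The integrals over $h$ and $\tilde h$ then
factorize, and we obtain
\begin{equation}
P_k(U)=\frac1{k!}\sum_{\vec\sigma}
\Gram(q_{\sigma_2},\dots,q_{\sigma_k})\,
f_{\vec\sigma}(U)\,\overline{f_{\vec\sigma}(1)} .
\label{squares}
\end{equation}
The sum is over lists $\vec\sigma=(\sigma_1,\dots,\sigma_k)$ of strands,
with amplitudes
\begin{equation}
f_{\vec\sigma}(U)=\int dh\,\prod_{l=1}^kA_{\sigma_l}(h,U).
\label{amp}
\end{equation}

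Equation (\ref{squares}) has two consequences. First, at $U=1$ all its
terms are non-negative. A single non-zero term therefore proves
$P_k(1)>0$.

Second, $P_k$ has Haar average zero for $k>2r+1$. When $U$ is integrated,
the matrices $u_{ij}=h_i^\dagger U_{ij}h_j$ are independent and Haar
distributed. Their invariance under
$u_{ij}\to e^{-\alpha_i}u_{ij}e^{\alpha_j}$ makes the average of
$f_{\vec\sigma}$ vanish unless the $q_{\sigma_l}$ sum to zero on each link
separately. A non-zero Gram determinant requires
$q_{\sigma_2},\dots,q_{\sigma_k}$ to be linearly independent. The two
conditions are compatible only if all strands lie on the link of
$\sigma_1$, and then $k-1\le2r$.

It remains to find the largest $k$ that occurs. By (\ref{wardint}), $Z$ is
divisible by $\mu$. For even $N$ we can multiply the $g_i$ on one
sublattice by $-1$, which reverses the sign of $V$. Then $Z$ is even in
$x$, and hence even in $\mu$. So $Z$ is divisible by $\mu^\nu$, and
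$P_k=0$ for $k>K$, where
\begin{equation}
\nu=\begin{cases}2,&N\mbox{ even},\\1,&N\mbox{ odd},\end{cases}
\qquad K=(N-1)n+2-\nu .
\label{K}
\end{equation}
In Appendix~\ref{amps} we exhibit a non-zero term in $P_K(1)$. For odd $N$
the estimate used there needs $n>3N$, which we assume for the results
involving $K$. It holds on all our lattices for $N=3$ and $5$. Since
$K>2r+1$, we arrive at
\begin{equation}
P_K(1)>0,\qquad\int dU\,P_K(U)=0 .
\label{PK}
\end{equation}
In particular, the gauge-invariant polynomial $P_K$ takes both signs.

\section{Validity of l'Hospital's rule}
\label{rule}

Consider a sequence of positive parameters with $m^2\to0$ and
$\xi\to\xi_0\in(0,\infty]$, on a fixed lattice. We call the limit
\emph{correct} if the ratio (\ref{ratio}) is eventually defined and tends
to $\langle O\rangle_\YM$ for every continuous gauge-invariant $O$. We
will show that there is a bounded set ${\cal E}\subset(0,\infty)$, which
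can accumulate only at zero and does not depend on $\beta$, such that
\emph{for $\xi_0\notin{\cal E}$ the limit is correct if and only if}
\begin{equation}
\lambda\equiv m^2\,(\xi m^2)^{1-K}\;\longrightarrow\;0 .
\label{criterion}
\end{equation}

Suppose that $Z$, divided by suitable positive numbers, converges
uniformly to a function $z(U)$. If $z$ is a non-zero constant, the limit
is correct. Conversely, if the limit is correct, the choice $O=z$ gives
$\langle z^2\rangle_\YM=\langle z\rangle_\YM^2$. The function $z$ is real
and continuous and the Wilson measure has full support, so $z$ is
constant. We thus only have to find $z$, and we may pass to subsequences
to do so.

Let $\xi_0=\infty$ first, so that $x\to0$. If $\kappa$ stays bounded, then
$\lambda=m^2\kappa^{K-1}\to0$, and the limit is correct by (\ref{bound}).
Otherwise we may assume $\kappa\to\infty$. Every monomial $x^j\mu^l$ in
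$Z-a_N^n\mu^{rn}$ has $l\ge\nu$ and $j+l\ge K+\nu$, and it can be written
as
\[
x^j\mu^l=\lambda\,\mu^{rn}\;x^{j+l-K-\nu}\,\kappa^{\nu-l}.
\]
The term with $j=K$ and $l=\nu$ therefore dominates the convergent series.
Uniformly in $U$,
\begin{equation}
\frac{Z}{a_N^n\,\mu^{rn}}
=1+\lambda\big[P_K(U)+O(x^2)+O(1/\kappa)\big].
\label{scaling}
\end{equation}
On a subsequence with $\lambda\to\lambda_0$ we find $z=1+\lambda_0P_K$ if
$\lambda_0$ is finite, and $z=P_K$ if it is infinite. By (\ref{PK}), this
is constant exactly when $\lambda_0=0$.

Now let $\xi_0$ be finite. Then $\lambda\to\infty$, because $K>2$. The
function $Z/\mu^\nu$ is entire and converges uniformly to its value at
$\mu=0$ and $x=1/\sqrt{\xi_0}$. By (\ref{next}), its restriction to
$\mu=0$ has the form
\begin{equation}
z(x;U)=a_N^n\,P_K(U)\,x^K+O(x^{K+2}).
\label{z}
\end{equation}
Choose two configurations with $P_K(U_+)>0>P_K(U_-)$. The difference
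$z(x;U_+)-z(x;U_-)$ is an entire function of $x$ that is not identically
zero. Its zeros, including the one at $x=0$, are isolated. Let ${\cal E}$
consist of the values $1/x^2$ at its positive zeros. For
$\xi_0\notin{\cal E}$ the function $z$ depends on the orbit, and the limit
is not correct. This completes the proof of (\ref{criterion}).

For fixed finite $\xi\notin{\cal E}$ the function $Z$ thus has a zero of
order exactly $\nu$ in $m^2$, instead of the extensive order $(N-1)n$ in
$\mu$ found at $x=0$. L'Hospital's rule stops after one or two
derivatives. It replaces the Wilson weight by the Wilson weight times
$z(x;U)$.

This factor need not even be positive. For small $x$, Eq.~(\ref{z}) gives
$z(x;U_+)>0>z(x;U_-)$. For every sufficiently large $\xi$, and all $m>0$
below a $\xi$-dependent bound, $Z$ therefore takes both signs. Since the
configuration space is connected, $Z$ then vanishes on some orbits despite
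the mass.

\section{Volume dependence}
\label{volume}

The constant in (\ref{bound}) depends on the lattice. We now show that the
limit of Sec.~\ref{limit} is uniform in the volume when the ghosts are
heavy. In this section all constants depend only on $N$ and $D$. Assume
\begin{equation}
m^2\le\epsilon,\qquad \xi m^2\ge1/\epsilon,
\label{domain}
\end{equation}
with $\epsilon\le1$ to be fixed below. Then also
$x=\sqrt{\kappa m^2}\le\epsilon$.

We expand $\prod_e[1+(e^{xL[V_e]}-1)]$ and split each set of links into
its connected components, or polymers. Because $\langle\cdots\rangle_0$
factorizes over sites, $Z/I^n$ becomes a sum over families of
site-disjoint polymers $Y$ of the product of their activities
\begin{equation}
\zeta(Y)=\Big\langle\prod_{e\in Y}\big(e^{xL[V_e]}-1\big)\Big\rangle_0 .
\end{equation}
These are real and gauge invariant. Single out one link $e_0\in Y$. The
product over the other links is a linear combination of exponentials
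$e^{L[v]}$, so the Ward identity (\ref{ward}) gives
\begin{align}
\zeta(Y)=-\mu\int_0^x\!dx'\,\Big\langle&V_{e_0}\,e^{x'L[V_{e_0}]}\nonumber\\
&\times\prod_{e\neq e_0}\big(e^{xL[V_e]}-1\big)\Big\rangle_0 .
\label{act}
\end{align}

To bound this, expand in monomials of $\sqrt\mu\,\eta$ and $\sqrt\mu\,c$.
Since $Q_i^{p+1}=0$, the one-site expectation value of such a monomial is
a fixed linear combination of the ratios $\mu^{d-2j}/I$ with $0\le j\le p$.
By (\ref{I}) it is bounded uniformly in $\mu>0$. Let $\|\cdot\|_1$ be the
sum of the moduli of the coefficients in this expansion, which is a
submultiplicative norm. The three terms of $xL[V_e]$ carry the factors
$x$, $\kappa$ and $m^2$. With $y_e=C_1(1+|b_i|+|b_j|)$ we thus have
\[
\|xL[V_e]\|_1\le\epsilon y_e,\qquad
\|e^{xL[V_e]}-1\|_1\le\epsilon\,e^{y_e}.
\]
A polymer with $|Y|$ links has at most $2|Y|$ sites, and each site belongs
to at most $2D$ links. The ghost and $b$ integrals therefore cost at most
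a constant per link, and (\ref{act}) yields
\begin{equation}
\|\zeta(Y)\|\le\frac{m^2}\epsilon\,(C_2\epsilon)^{|Y|},
\label{actbound}
\end{equation}
where $\|\cdot\|$ is the supremum over $U$.

We use the Koteck\'y-Preiss theorem in the following form
\cite{KP,Ueltschi}. Suppose that for every polymer $Y$ the sum of
$\|\zeta(Y')\|e^{2|Y'|}$ over all $Y'$ sharing a site with $Y$ is at most
$|Y|$. Then the polymer sum is the exponential of an absolutely convergent
sum over clusters. Each cluster contributes a combinatorial factor times a
product of one or more activities. Weight the norm of this contribution by
$e^{|X|}$, where $X$ is the union of the polymers in the cluster. The
weighted norms of all clusters that touch $Y$ then sum to at most $|Y|$.

At most $(2D)^{2k}$ polymers with $k$ links contain a given site, because
each can be traced out by a walk of $2k$ steps. We fix $\epsilon$ such that
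$4D^2e^2C_2\epsilon\le1/3$. The hypothesis then holds even for the
enlarged activities $(\epsilon/m^2)\zeta$. Undoing the enlargement gains
at least one factor $m^2/\epsilon$ per cluster. Throughout the domain
(\ref{domain}), $Z$ is therefore positive on every orbit, and
\begin{gather}
Z=I^n\exp\sum_X\Phi_X(U),\label{Phi}\\
\sup_{e}\sum_{X\ni e}e^{|X|}\,\|\Phi_X\|\le\frac{m^2}\epsilon .
\label{Phibound}
\end{gather}
Each $\Phi_X$ is a gauge-invariant function of the links in the connected
set $X$.

The gauge-invariant sector of the massive model is thus a lattice gauge
theory with action $S_\YM-\sum_X\Phi_X$. Apart from the constant $\ln I$,
its free energy per site differs from that of the Wilson theory by at most
$Dm^2/\epsilon$, for every volume and every $\beta$. The conditional
density of any $k$ links, given all others, differs from Wilson's by a
factor between $\exp(\pm2km^2/\epsilon)$. Now let $m\to0$ within
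(\ref{domain}) while all sides of the lattice tend to infinity, at any
relative rate. Every limit point of these measures has Wilson's
conditional distributions, and so is an infinite-volume Gibbs state of the
Wilson theory.

At finite $m$ and $\xi$ in the domain (\ref{domain}), adding the
counterterm $\sum_X\Phi_X$ to $S_\YM$ cancels the orbit dependence
exactly. The counterterm decays exponentially with the size of $X$. Being
gauge invariant, it preserves the decontracted double BRST symmetry. It
takes the place of the mass tuning, and its first orbit-dependent term is
the one in (\ref{plaq}).

\section{Summary}
\label{summary}

We have evaluated the massless limit of the lattice Curci-Ferrari model.
The possible outcomes are collected in Table~\ref{tab}.

\begin{table}[h]
\begin{ruledtabular}
\begin{tabular}{lcc}
$m\to0$ with & $Z$ proportional to & correct\\
\hline
$\xi\to\infty$, $\lambda\to0$ & $1$ & yes\\
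$\xi\to\infty$, $\lambda\to\lambda_0\in(0,\infty)$
 & $1+\lambda_0P_K(U)$ & no\\
$\xi\to\infty$, $\lambda\to\infty$ & $P_K(U)$ & no\\
$\xi\to\xi_0\in(0,\infty)\setminus{\cal E}$
 & $z(1/\sqrt{\xi_0};U)$ & no
\end{tabular}
\end{ruledtabular}
\caption{Massless limits on a fixed lattice, with $\lambda$ from
Eq.~(\ref{criterion}). The first line includes every fixed ghost mass.}
\label{tab}
\end{table}

At $\xi=\infty$ the zero has order $N-1$ per site, with the coefficient
(\ref{aN}). This leading behavior persists, on every orbit, along each
line of constant ghost mass. The limit along such a line is a local gauge
fixing with nilpotent double BRST symmetry, whose partition function
computes a mapping degree. For heavy ghosts the approach to it is uniform
in the volume. If the ghost mass vanishes too quickly, an orbit-dependent
term takes over, and (\ref{criterion}) gives the exact threshold. Fixed
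$\xi$ lies beyond this threshold.

\section{Conclusions and Outlook}
\label{outlook}

The Curci-Ferrari mass can be removed without changing any gauge-invariant
expectation value, provided that the gauge parameter grows as the mass
decreases. The resulting gauge is far from the Landau gauge. The Gaussian
that enforces the Lorenz condition has disappeared from (\ref{local}), and
gauge invariance is broken by the ghost term alone. We make no claim about
a continuum limit of its gauge-dependent Green's functions.

The role of the maximal torus resembles that in equivariant gauge fixing
\cite{Schaden,GS}. There a quartic ghost interaction gives a non-zero
result for the coset directions, while the Abelian subgroup is left
unfixed. In (\ref{local}) the torus is averaged over at each site, and its
ghosts are kept and given a mass. Testa \cite{Testa} had already shown in
an Abelian toy model that Neuberger's zero can be avoided without giving
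up BRST invariance. The approaches based on stereographic projection or
orbifolding \cite{Stereo,SB,Orbifold} change the potential or the
manifold, and our negative results do not apply to them.

Nor do they contradict the gauge fixings in which the partition function
is divided out orbit by orbit \cite{PJL,Zwanziger,ST,STT}. For a purely
bosonic weight the resulting effective action is known to begin with a
plaquette term \cite{Ice}. Equation (\ref{plaq}) shows that the
Curci-Ferrari ghosts do not cancel this term. Equation (\ref{Phi})
justifies the division for the Curci-Ferrari weight with heavy ghosts,
while Sec.~\ref{rule} shows that the divisor can vanish for light ones.

Two cases remain open. We have not shown that the discrete set ${\cal E}$
is empty, and we have not treated the strict Landau gauge $\xi=0$. It
would also be interesting to know how far the domain (\ref{domain})
extends towards light ghosts, and whether its boundary is a phase
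transition on the gauge orbit.

\appendix

\section{Closed loops in the expansion around $x=0$}
\label{loops}

Here we compute $\langle\prod_{e\in C}L[V_e]\rangle_0$ for a closed loop
$C$ through $k$ distinct sites. In this appendix $b$, $\eta$ and $c$
without a dot or cross denote the matrices $b^aX^a$, $\eta^aX^a$ and
$c^aX^a$. Define
\begin{equation}
\Gamma=\tfrac12(\eta c-c\eta),\qquad
y^\pm=\pm ib+\Gamma-\tfrac12\mu .
\end{equation}
From $\nabla^ag=gX^a$ and $\nabla^ag^\dagger=-X^ag^\dagger$ we obtain
\begin{align}
L[\tr U^g_{ij}]&=\tr\big(U^g_{ij}\,G_{ji}\big),\nonumber\\
G_{ji}&=y_j^-+y_i^++c_j\eta_i-\eta_jc_i .
\end{align}
For one orientation of $C$, repeated use of
$\int dg\,g_{ab}\,g^\dagger_{cd}=\delta_{ad}\delta_{bc}/N$ gives
\begin{equation}
N^{-k}\,\tr U_C\;
\big\langle\tr(G_{1k}\cdots G_{32}G_{21})\big\rangle_0 .
\label{oriented}
\end{equation}
Write $G_{ji}=\sum_{A=1}^4u_j^Av_i^A$ with $u=(y^-,1,c,-\eta)$ and
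$v=(1,y^+,\eta,c)$. By color symmetry the one-site average
$\langle v^Au^B\rangle_0$ is a number ${\cal T}^{AB}$ times the unit
matrix. The expectation value in (\ref{oriented}) is $N$ times the
supertrace of ${\cal T}^k$. The minus sign for $A=3,4$ arises when an odd
factor is moved around the trace.

We have $\langle\eta\cdot c\rangle_0=I'/I=2N\tau$ at each site, and
$X^aX^a=-d/2N$. Hence
\[
\langle\eta c\rangle_0=-\langle c\eta\rangle_0
=\langle\Gamma\rangle_0=-\tau,\qquad
\langle b\,b\rangle_0=-\frac d{2N}.
\]
To find $\langle\Gamma^2\rangle_0$, let
$\Omega=\frac12(\eta c+c\eta)=\frac12(\eta\times c)^aX^a$. Graded
cyclicity gives $\tr(\eta c)^2+\tr(c\eta)^2=0$, and so
$\tr\Gamma^2=-\tr\Omega^2=Q$. Rescaling $\eta$ in the one-site integral
gives $2\langle Q\rangle_0+\mu\langle\eta\cdot c\rangle_0=d$. Thus
$\langle\Gamma^2\rangle_0=d/2N-\mu\tau$, and
\[
\langle y^+y^-\rangle_0=-\frac d{2N}+\langle\Gamma^2\rangle_0
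+\mu\tau+\frac{\mu^2}4=\frac{\mu^2}4 .
\]
All entries with non-zero ghost number vanish, which leaves
\begin{equation}
{\cal T}=\begin{pmatrix}-\tau-\frac\mu2&1\\[2pt]
\frac{\mu^2}4&-\tau-\frac\mu2\end{pmatrix}
\oplus\begin{pmatrix}-\tau&0\\0&-\tau\end{pmatrix}.
\end{equation}
The even block has the eigenvalues $-\tau$ and $-\tau-\mu$. The supertrace
of ${\cal T}^k$ is therefore $(-1)^k[(\tau+\mu)^k-\tau^k]$, and its sign
cancels the $k$ minus signs in the $V_e$.

For $N\ge3$ we have $\int dg\,g\otimes g=0$, so only the two coherent
orientations of $C$ contribute. Then
\begin{equation}
\Big\langle\prod_{e\in C}L[V_e]\Big\rangle_0
=\frac{2\,[(\tau+\mu)^k-\tau^k]}{N^{k-1}}\;\mathrm{Re}\tr U_C .
\label{loop}
\end{equation}
For $N=2$ we can write $V_e=-2\tr U^g_{ij}$ with a single orientation, and
the right side is multiplied by $2^{k-1}$. The case $k=4$ is
Eq.~(\ref{B}).

As a check, Eq.~(\ref{oriented}) with $k=2$ applies to one link traversed
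in both directions. It gives $Dn(1+\delta_{N2})(\mu^2+2\mu\tau)$ for the
coefficient of $x^2$ in $\ln Z$. This is cancelled by
$\mu\to\mu(1-D\gamma_Nx^2)$ with
\begin{equation}
\gamma_N=(1+\delta_{N2})\Big(\frac1N+\frac{\mu I}{I'}\Big),
\end{equation}
which reproduces the rational functions $\gamma_2$ and $\gamma_3$ of
Ref.~\cite{SGW} and the massless limit of $\gamma_N$ given there.

\section{Non-vanishing amplitudes of maximal order}
\label{amps}

To prove $P_K(1)>0$ we need a list of $K$ strands such that $K-1$ of the
$q_\sigma$ are linearly independent and $f_{\vec\sigma}(1)\neq0$. Number
the sites $1,\dots,n$ along a closed lattice path that visits each of them
once. Such a path exists on every periodic hypercubic lattice. For both
parities of $N$ we start from the $r(n-1)$ strands
\begin{equation}
(i,a;\,i+1,a),\qquad 1\le i<n,\quad1\le a\le r .
\label{base}
\end{equation}
Let $\psi(h)\in(\mathbb C^N)^{\otimes r}$ be the tensor product of the
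first $r$ columns of $h$. At $U=1$ the strands (\ref{base}) contribute
$\prod_{i<n}\langle\psi(h_i),\psi(h_{i+1})\rangle$ to the integrand of
(\ref{amp}). Integration over a site produces the operator
\begin{equation}
\Theta=\int dh\;\psi(h)\,\psi(h)^\dagger .
\end{equation}

This operator commutes with $SU(N)$ and with permutations of the $r$
factors. By Schur-Weyl duality \cite{FH}, it is a multiple
$\omega_\Lambda$ of the identity on the subspace belonging to each Young
diagram $\Lambda$ with $r$ boxes. Let $\chi_\Lambda$ be the character of
the symmetric group. The columns of $h$ are orthonormal, so the trace of
$\Theta$ on this subspace is $\chi_\Lambda(1)^2/r!$. The dimension of the
subspace is $\chi_\Lambda(1)^2/r!$ times the product of
$N+\mathrm{column}-\mathrm{row}$ over all boxes. Therefore
\begin{equation}
\omega_\Lambda^{-1}=\prod_{\mathrm{boxes}}
(N+\mathrm{column}-\mathrm{row}).
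\label{omega}
\end{equation}

For even $N$ we have $K=rn$. We add the $r$ strands $(n,a;1,a+1)$, with
$a+1$ taken cyclically in $\{1,\dots,r\}$. The $q_\sigma$ are then the
successive differences along a single closed chain through the $rn$
independent coordinates $\alpha_i^a$, $a\le r$. Any $rn-1$ of them are
independent. The amplitude is $\tr(\Theta^n\pi)$, where $\pi$ permutes the
factors cyclically. The character $\chi_\Lambda(\pi)$ vanishes unless
$\Lambda$ is a hook. For the hook with $j+1$ rows it equals $(-1)^j$, and
$\chi_\Lambda(1)=\binom{r-1}j$ \cite{FH}. Hence
\begin{align}
f_{\vec\sigma}(1)&=\frac1{r!}\sum_{j=0}^{r-1}(-1)^j\binom{r-1}j\,
\varphi(N-j),\\
\varphi(y)&=\big[y(y+1)\cdots(y+r-1)\big]^{1-n}.\nonumber
\end{align}
The sum is a finite difference of order $r-1$. It equals the derivative
$\varphi^{(r-1)}(y)$ at some $y\in[2,N]$. In the Leibniz expansion of this
derivative every term has the sign $(-1)^{r-1}$. The amplitude is
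therefore not zero.

For odd $N=2J-1$ we have $K=rn+1$. We add to (\ref{base}) the $N$ strands
of the zigzag
\[
(1,N)\to(n,1)\to(1,2)\to\cdots\to(1,r)\to(n,N)
\]
on the link $\langle1n\rangle$. The sum of all the $q_\sigma$ is
$\sum_{a=1}^N(\alpha_n^a-\alpha_1^a)=0$. If they all vanish on some
$\alpha$, then the components $\alpha_i^a$ with $a\le r$, $\alpha_1^N$ and
$\alpha_n^N$ are all equal. Tracelessness then forces $\alpha=0$. The
$rn+1$ forms thus have rank $rn$ and sum to zero, so any $rn$ of them are
independent.

With $u=h_1^\dagger h_n$ the amplitude is
\begin{align}
f_{\vec\sigma}(1)&=\int du\;
\big\langle\psi(1),\Theta^{n-2}\psi(u)\big\rangle\,\Xi(u),\\
\Xi(u)&=u_{N1}\,\bar u_{21}\,u_{23}\cdots\bar u_{r,r-1}\,u_{rN}.\nonumber
\end{align}
The totally antisymmetric diagram has $\omega_\Lambda=1/N!$. The matrix
element of its projector is $1/r!$ times the upper left $r\times r$ minor
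of $u$, and this minor is $\bar u_{NN}$ for $u\in SU(N)$. The monomial
$\bar u_{NN}\,\Xi$ has $J$ factors $u$ in distinct rows and columns. Its
$J$ factors $\bar u$ lie in the same rows, with the columns shifted
cyclically. It does not depend on the overall phase of $u$, so it may be
integrated over $U(N)$. The result is the Weingarten function of a
$J$-cycle \cite{Samuel,Collins},
\begin{equation}
\int du\;\bar u_{NN}\,\Xi
=\frac{(-1)^{J-1}}J\binom{2J-2}{J-1}\prod_{|j|<J}\frac1{N+j}.
\end{equation}
Its modulus is at least $N^{-N}$.

Every other diagram has at least two boxes in its first row. Build it up
box by box, starting with these two. They contribute $N(N+1)$ to
(\ref{omega}), and the $l$th box, $l\ge3$, contributes at least $N-l+2$.
Hence $\omega_\Lambda^{-1}\ge J\,N!$. Since $\psi$ is a unit vector and
$|\Xi|\le1$, all these diagrams together contribute at most
$(J\,N!)^{2-n}$ in modulus. We conclude that
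\begin{equation}
|f_{\vec\sigma}(1)|\ge(N!)^{2-n}
\Big(\frac1{r!\,N^N}-\frac1{J^{\,n-2}}\Big).
\end{equation}
Finally, $r!\le(N/2)^{N-1}<J^{N-1}$ and $N\le J^2$, so that
$r!\,N^N<J^{3N-1}$. The bracket is positive for $n>3N$. This proves
$P_K(1)>0$ in both cases.

\end{document}
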